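\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ko}{\mathcal K}
\newcommand{\Kc}{\overline{\mathcal K}}
\newcommand{\PH}{\mathrm P_{\mathrm H}}
\newcommand{\PL}{\underline{\mathrm P}}
\newcommand{\PU}{\overline{\mathrm P}}
\newcommand{\rl}{\underline\rho}
\newcommand{\ru}{\overline\rho}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\cl}{cl}
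\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\title{Attainable dimension prints and eccentricity profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A75, 28A78}
\keywords{Dimension prints, eccentricity profiles, anisotropic coverings,
Cantor sets}

\begin{document}

\begin{abstract}
Liu proved that the lower eccentricity profile of a bounded subset of
\(\R^n\) determines the closure of its lower box dimension print. We
strengthen this theorem to a classification. In every dimension, we find
all triples formed by the lower profile, the closed lower print and the
Hausdorff dimension print of a compact set. In particular, the Hausdorff
prints of compact sets are exactly the downward closures, in the tail-sum
order, of the \(\sigma\)-compact subsets of \([0,1]^n\). In the plane we
also classify the upper profiles, and the lower prints together with
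their boundary points. Finally, we prove a closure formula for the upper
print of an arbitrary bounded set. The realisation results rest on a
family of Cantor sets whose covering numbers are prescribed for boxes of
all shapes and orientations.
\end{abstract}

\maketitle

\section{Introduction}

The dimension print of Rogers \cite{Rogers} measures a set by covering it
with boxes whose sides are weighted separately. It is a region in
\([0,\infty)^n\), and it carries more information than Hausdorff
dimension. Liu \cite{Liu} recently introduced box-counting versions of
the print, together with functions, called profiles, that describe the
growth of the covering numbers. This paper asks which regions and which
functions occur.

We begin with the definitions. A \emph{box} is an open rectangular box
\(B\subset\R^n\) in any orientation, with side lengths
\(l_1(B)\geq\dots\geq l_n(B)>0\). For \(\alpha\in[0,\infty)^n\), which we
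abbreviate to \(\alpha\geq0\), let \(\mu^\alpha_\eta(F)\) be the infimum
of \(\sum_j\prod_i l_i(B_j)^{\alpha_i}\) over finite or countable covers
of \(F\) by boxes \(B_j\) of diameter at most \(\eta\). Then
\(\mu^\alpha=\sup_{\eta>0}\mu^\alpha_\eta\) is an outer measure, and the
\emph{Hausdorff dimension print} is
\[
 \PH(F)=\{\alpha\geq0:\mu^\alpha(F)>0\}.
\]
We state Liu's definitions in logarithmic coordinates, using the cones
\[
 \Kc_n=\{x\in\R^n:0\leq x_1\leq\dots\leq x_n\},\qquad
 \Ko_n=\{x\in\Kc_n:x_1>0\}.
\]

\begin{definition}
For \(x\in\Kc_n\), an \emph{\(x\)-box} is a box with
\(l_i(B)\leq2^{-x_i}\) for all \(i\). For non-empty bounded
\(F\subset\R^n\), let \(2^{L_F(x)}\) be the least number of \(x\)-boxes
that cover \(F\). The \emph{lower} and \emph{upper box dimension prints}
are
\begin{align*}
 \PL(F)&=\Bigl\{\alpha\geq0:
   \liminf_{x\in\Ko_n,\ x_1\to\infty}(L_F(x)-\alpha\cdot x)>-\infty\Bigr\},\\
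 \PU(F)&=\Bigl\{\alpha\geq0:
   \limsup_{x\in\Ko_n,\ x_1\to\infty}(L_F(x)-\alpha\cdot x)>-\infty\Bigr\}.
\end{align*}
The \emph{lower} and \emph{upper eccentricity profiles} are
\[
 \rl_F(a)=\liminf_{t\to\infty}\frac{L_F(ta)}t,\qquad
 \ru_F(a)=\limsup_{t\to\infty}\frac{L_F(ta)}t\qquad(a\in\Kc_n).
\]
\end{definition}

One always has \(\PH(F)\subseteq\PL(F)\subseteq\PU(F)\), and \(\PL(F)\)
is convex \cite[Remark~2.1 and Proposition~2.3]{Liu}. Liu's main
structural result \cite[Theorem~3.3]{Liu} is that every non-empty bounded
set satisfies
\begin{equation}\label{eq:liu}
 \cl\PL(F)=\{\alpha\geq0:\alpha\cdot a\leq\rl_F(a)
                    \text{ for all }a\in\Ko_n\}.
\end{equation}
This formula does not say which functions \(\rl_F\) or which convex sets
arise, or how the Hausdorff print can lie inside the lower print. Our
answer uses the following notions, where \(s_+=\max\{s,0\}\).

\begin{definition}
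Put \(S_k(\alpha)=\alpha_k+\dots+\alpha_n\), and write
\(\beta\preccurlyeq\alpha\) if \(S_k(\beta)\leq S_k(\alpha)\) for all
\(k\). For \(A\subseteq[0,1]^n\), let
\[
 \dn A=\{\beta\geq0:\beta\preccurlyeq p\text{ for some }p\in A\}.
\]
A function \(\rho:\Kc_n\to\R\) is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \rho(\lambda a)=\lambda\rho(a),\qquad
 \rho(a)\leq\rho(b)+\sum_{i=1}^n(a_i-b_i)_+
 \qquad(a,b\in\Kc_n,\ \lambda\geq0).
\end{equation}
For such a function, set
\(A_\rho=\{p\in[0,1]^n:p\cdot a\leq\rho(a)\text{ for all }a\in\Kc_n\}\).
\end{definition}

Our main result is Theorem~\ref{thm:main}. It states that a triple
\((\rho,K,H)\) equals \((\rl_F,\cl\PL(F),\PH(F))\) for some non-empty
compact \(F\subset\R^n\) if and only if
\[
 \rho\text{ is admissible},\qquad K=\dn A_\rho,\qquad
 H=\dn A\ \text{ for a non-empty \(\sigma\)-compact }A\subseteq A_\rho.
\]
This sharpens \eqref{eq:liu}, supplies its converse, and classifies the
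Hausdorff prints of compact sets exactly.

Theorem~\ref{thm:exact} treats the boundary points of the lower print,
which \eqref{eq:liu} does not see. In the plane, the lower prints are
exactly the sets \(\dn A\) with \(A\subseteq[0,1]^2\) non-empty, convex
and \(\sigma\)-compact. In higher dimensions we obtain the same
classification among \(G_\delta\) regions.
Theorem~\ref{thm:upper-closure} is the counterpart of \eqref{eq:liu} for
the upper print. In \cite[Proposition~2.7]{Liu} the upper print is
expressed through the profile only under a uniform covering law. Our
formula for its closure holds for all bounded sets, and it involves one
integer in addition to the upper profile.
Theorem~\ref{thm:upper-profiles} classifies the upper profiles of planar
sets. For \(n\geq3\) we do not classify the upper profiles, or the lower
prints that are not \(G_\delta\).

Earlier work computes the prints of particular sets. As recalled in
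\cite{Liu}, Rogers \cite{Rogers} and Reyes and Rogers \cite{RR} treated
Cartesian products and circular Cantor sets, among other examples. Liu
treats non-degenerate curves and spheres, and shows that suitable products
have Hausdorff and lower print \(\dn\{p\}\) with
\(p_1\geq\dots\geq p_n\) \cite[Proposition~5.3]{Liu}. That ordering
appears because a covering box is free to rotate. We need sets that
realise every \(p\in[0,1]^n\), with uniform estimates.

The closest constructions concern tubes. Shmerkin and Suomala \cite{SS}
found sets of dimension \(n-1\) that are not tube null, which corresponds
to \(p=(0,1,\dots,1)\). Related bounds for tubes and affine planes are in
\cite{Chen,Orponen,SS2}. We borrow from \cite{SS} the method of combining
a large deviation estimate for sections with a finite family of test
planes and summable errors; the large deviation argument is credited
there to Peres and Rams. We choose the digits one coordinate at a time,
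which lets us prescribe a separate exponent for planes of each dimension.
The plan of encoding Lipschitz functions in Moran sets and then taking
unions follows the classifications of intermediate dimensions by Banaji
and Rutar \cite{BR} and of Assouad spectra by Rutar \cite{Rutar}.

\section{Covering estimates and necessary conditions}

We first record the restrictions that come from subdividing boxes. They
are elementary, and the work lies in showing that there are no others.

The letters \(c,C\) denote positive constants that depend only on \(n\),
unless a subscript shows otherwise. A \emph{\(j\)-plane} is an affine
subspace of dimension \(j\), and \(\HH^j\) is Lebesgue measure on it. We
write \(h_A(a)=\sup_{p\in A}p\cdot a\).

A closed interval of length \(s\geq r\) is covered by at most \(2s/r\)
open intervals of length \(r\). Hence, if \(x,y\in\Kc_n\) and
\(x_i\leq y_i\) for all \(i\), then
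\begin{equation}\label{eq:subdivide}
 \text{the closure of an \(x\)-box is covered by at most
 \(2^{n+|y-x|_1}\) \(y\)-boxes.}
\end{equation}
Likewise, a box with sides at most \(C2^{-x_i}\) is covered by a bounded
number of \(x\)-boxes. Passing to the coordinatewise maximum of \(x\) and
\(y\), we obtain
\begin{equation}\label{eq:lipschitz}
 L_F(x)\leq L_F(y)+\sum_i(x_i-y_i)_++n\qquad(x,y\in\Kc_n).
\end{equation}
Thus both profiles are admissible, as in \cite[Lemma~3.1]{Liu}.
Admissible functions are continuous, non-negative and non-decreasing in
each coordinate. Since \(L_{2^{-T}F}(x+(T,\dots,T))=L_F(x)\), we also have
\begin{equation}\label{eq:scaling}
 L_F(x)-nT-n\leq L_{2^{-T}F}(x)\leq L_F(x)\qquad(T\geq0).
\end{equation}
The Hausdorff print is unchanged by scaling, takes countable unions to
unions, and equals \(\{0\}\) for non-empty countable sets.

The cone \(\Kc_n\) is generated by the vectors
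\((0,\dots,0,1,\dots,1)\). Its polar cone is therefore
\(\mathcal T=\{v\in\R^n:v\preccurlyeq0\}\), and
\(\dn A=(A+\mathcal T)\cap[0,\infty)^n\). In particular,
\(\beta\preccurlyeq\alpha\) implies \(\beta\cdot x\leq\alpha\cdot x\) on
\(\Kc_n\), so all three prints are downward closed in \([0,\infty)^n\).

\begin{lemma}\label{lem:separation}
Let \(A\subseteq[0,1]^n\) be non-empty, compact and convex. If
\(\alpha\geq0\) and \(\alpha\notin\dn A\), then
\(\alpha\cdot a>h_A(a)\) for some \(a\in\Ko_n\) with \(a_n=1\).
\end{lemma}

\begin{proof}
Strictly separate \(\alpha\) from the closed convex set
\(A+\mathcal T\). The separating functional is bounded above on
\(\mathcal T\), so it is given by a vector in \(\Kc_n\). Perturb this
vector into \(\Ko_n\) and normalise it.
\end{proof}

An exponent greater than one can pass its excess to the next side. This
has the following consequence.

\begin{proposition}\label{prop:necessary}
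Let \(P=\PL(F)\) with \(F\) non-empty and bounded, or let \(P=\PH(F)\)
with \(F\) non-empty and compact. Then \(A=P\cap[0,1]^n\) is non-empty
and \(\sigma\)-compact, and \(P=\dn A\).
\end{proposition}

\begin{proof}
Clearly \(0\in P\). The lower print is the union over \(j\geq1\) of the
closed sets
\[
 \{\alpha\geq0:L_F(x)-\alpha\cdot x\geq-j\text{ whenever }x_1\geq j\}.
\]
For compact \(F\), finite covers suffice in the definition of
\(\mu^\alpha_\eta(F)\), which is therefore upper semicontinuous in
\(\alpha\). Thus \(\PH(F)\) is the union of the closed sets
\(\{\alpha\geq0:\mu^\alpha_{1/j}(F)\geq1/j\}\). In both cases \(A\) is
\(\sigma\)-compact.

Suppose that \(\alpha\in P\) and \(\alpha_i>1\). If \(i=n\), then
\eqref{eq:lipschitz} gives \(L_F(x)-\alpha\cdot x\to-\infty\) as
\(x_n\to\infty\) with the other coordinates fixed. This contradicts
\(\alpha\in\PL(F)\), so \(i<n\). Form \(\alpha'\) by replacing
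\((\alpha_i,\alpha_{i+1})\) with \((1,\alpha_i+\alpha_{i+1}-1)\). Given
\(x\in\Kc_n\), form \(x'\) by replacing \(x_i\) with \(x_{i+1}\). Then
\[
 \alpha\preccurlyeq\alpha',\qquad
 |x'-x|_1-\alpha\cdot x'=-\alpha'\cdot x.
\]
Subdividing every box of a cover by \eqref{eq:subdivide} gives
\[
 L_F(x')-\alpha\cdot x'\leq L_F(x)-\alpha'\cdot x+n,\qquad
 \mu^\alpha(F)\leq2^n\mu^{\alpha'}(F).
\]
Hence \(\alpha'\in P\). Applying this step, where needed, for
\(i=1,2,\dots\) in turn produces \(p\in A\) with
\(\alpha\preccurlyeq p\). Thus \(P\subseteq\dn A\), and the reverse
inclusion holds because \(P\) is downward closed.
\end{proof}

For example, \([0,2]\times\{0\}\) is convex, downward closed and
contained in the lower print of a square. It is nevertheless not a lower
print or the closure of one.

\section{Sets with prescribed covering numbers}

We construct digit sets that meet every plane in a controlled way, and
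then iterate them.

\subsection{Digit sets and plane sections}

Fix \(k\geq1\), and put \(M=2^k\) and \(Q=[0,1)^n\). A \emph{cell} is a
set \((d+Q)/M\) with \(d\in\{0,\dots,M-1\}^n\). The first lemma reduces
the study of sections to polynomially many planes.

\begin{lemma}\label{lem:net}
For \(1\leq j\leq n\), there is a family \(\mathcal V_j\) of at most
\(M^C\) \(j\)-planes with the following property. For each \(j\)-plane
\(V\) meeting \(Q\), there is \(V'\in\mathcal V_j\) such that
\[
 |\HH^j(V\cap I)-\HH^j(V'\cap I)|\leq CM^{-2n-1}
 \qquad\text{for every cell }I.
\]
\end{lemma}

\begin{proof}
Put \(h=M^{-2n-1}\) and \(G=h\mathbb Z^j\cap[-n,n]^j\). For each \(V\),
fix an isometry \(\psi(y)=v+Ty\) from \(\R^j\) onto \(V\) with
\(v\in Q\). The set \(\psi^{-1}(I)\) is a convex subset of
\([-n,n]^j\), so the \(\sqrt j\,h\)-neighbourhood of its boundary has
volume at most \(Ch\). Therefore
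\[
 \bigl|\HH^j(V\cap I)-h^j\#\{y\in G:\psi(y)\in I\}\bigr|\leq Ch.
\]
These counts are determined by the signs, in \(\{-,0,+\}\), of
\[
 (v+Ty)_i-s/M\qquad(y\in G,\ 1\leq i\leq n,\ s=0,\dots,M).
\]
We have listed \(N\leq M^C\) affine functions of \((v,T)\in\R^q\), where
\(q=n(j+1)\). Such functions have at most \((2N+1)^q\) sign patterns.
This follows by induction, because each additional hyperplane adds at
most twice the number of patterns that occur on it. Choose one plane for
each pattern that arises.
\end{proof}

Let \(\Sigma_k=\{e\in\mathbb Z^n:\sqrt k\leq e_i\leq k\text{ for all }i\}\).
In the next lemma, the term \(\HH^j(V\cap Q)\) carries no constant factor
and the error is summable in \(k\). Both features are needed to control
boundary points of the prints.

\begin{lemma}\label{lem:digits}
For every \(e\in\Sigma_k\), there is
\(D_k(e)\subseteq\{0,\dots,M-1\}^n\) with the following properties.
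\begin{enumerate}[label=\textup{(\roman*)}]
\item For each \(i\), the projection of \(D_k(e)\) onto the coordinates
\(i,\dots,n\) has \(2^{S_i(e)}\) elements.
\item For \(1\leq j\leq n\) and every \(j\)-plane \(V\), the union \(U\)
of the cells indexed by \(D_k(e)\) satisfies
\[
 \HH^j(V\cap U)\leq2^{e_1+\dots+e_j}M^{-j}
       \bigl(\HH^j(V\cap Q)+Ck^{-2}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{\(i\)-column} is the product of \([0,1)^i\) with a half-open
grid cube of side \(1/M\) in \([0,1)^{n-i}\). We construct
\(Q=U_n\supseteq\dots\supseteq U_0=U\), where \(U_i\) is a union of
\(i\)-columns. Each \(i\)-column of \(U_i\) splits into \(M\)
\((i-1)\)-columns. Divide these into \(2^{e_i}\) groups of equal size,
and retain one member of each group. The retained columns form
\(U_{i-1}\). Property (i) holds however the choices are made.

For a \(j\)-plane \(V\) and \(0\leq i\leq j\), put
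\[
 Y_i(V)=\HH^j(V\cap U_i)\prod_{i<s\leq j}2^{k-e_s}.
\]
Then \(Y_j(V)\leq\HH^j(V\cap Q)\leq C\), and (ii) asks for
\(Y_0(V)\leq\HH^j(V\cap Q)+Ck^{-2}\). For bounded \(k\), any choice will
do once \(C\) is large enough. For large \(k\), it suffices to choose
\(U_{i-1}\), for \(i=n,\dots,1\) in turn, so that
\begin{equation}\label{eq:step}
 Y_{i-1}(V)\leq Y_i(V)+3k^{-2}
 \qquad\text{for all \(j\geq i\) and all \(j\)-planes }V.
\end{equation}

Suppose that \(U_i\) has been chosen, and fix a \(j\)-plane \(V\) with
\(j\geq i\). The earlier steps give \(Y_i(V)\leq C\). Choose the retained
columns uniformly and independently. Each column is retained with
probability \(2^{e_i-k}\), so \(Y_{i-1}(V)\) has mean \(Y_i(V)\). It is a
sum of independent non-negative variables, one for each group. An
\((i-1)\)-column consists of \(M^{i-1}\) cells, so each variable is at
most
\[
 CM^{i-1-j}\prod_{s=i}^j2^{k-e_s}
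 =C2^{-(e_i+\dots+e_j)}\leq C2^{-\sqrt k}.
\]
We use Bernstein's inequality in the following form: a sum of independent
\([0,b]\)-valued variables with total mean \(m\) exceeds \(m+u\) with
probability at most \(\exp(-u^2/(2b(m+u)))\). It gives
\[
 \mathbb P\bigl(Y_{i-1}(V)>Y_i(V)+k^{-2}\bigr)
 \leq\exp\bigl(-ck^{-4}2^{\sqrt k}\bigr).
\]
The families \(\mathcal V_j\) contain at most \(n2^{Ck}\) planes in
total. For large \(k\), some choice therefore satisfies
\(Y_{i-1}\leq Y_i+k^{-2}\) on \(\mathcal V_j\) for every \(j\geq i\).
Replacing \(V\) by the plane \(V'\) of Lemma~\ref{lem:net} changes each of
\(Y_{i-1}\) and \(Y_i\) by at most
\(M^n\cdot M^n\cdot CM^{-2n-1}\leq k^{-2}\). Both quantities vanish on
planes that miss \(Q\). This proves \eqref{eq:step}.
\end{proof}

\subsection{Cantor sets and boxes of arbitrary orientation}

Fix one set \(D_k(e)\) for each \(k\) and \(e\in\Sigma_k\). Put
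\(t_k=k(k+1)/2\) and \(r_k=2^{-t_k}\), so that \(r_{k-1}/r_k=2^k\). A
\emph{code} is a sequence \(\omega=(e^{(k)})_{k\geq1}\) with
\(e^{(k)}\in\Sigma_k\). It defines
\[
 E_\omega=\Bigl\{\sum_{k\geq1}r_kd^{(k)}:d^{(k)}\in D_k(e^{(k)})\Bigr\}
 \subseteq[0,1]^n,\qquad
 g_i(k)=\sum_{\ell=1}^ke_i^{(\ell)}.
\]
Let \(\nu_\omega\) be the probability measure on \(E_\omega\) obtained by
choosing the digits \(d^{(k)}\) uniformly and independently. The
\emph{level-\(k\) cubes} are the \(2^{\sum_ig_i(k)}\) disjoint sets
\(\sum_{\ell\leq k}r_\ell d^{(\ell)}+r_kQ\).

At the scales \(r_k\), rotated boxes cover \(E_\omega\) no more
efficiently than axis-parallel ones, up to a constant factor.

\begin{proposition}\label{prop:cantor}
Let \(0\leq k_1\leq\dots\leq k_n\) be integers, and put
\(y=(t_{k_1},\dots,t_{k_n})\) and \(g=\sum_ig_i(k_i)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set \(E_\omega\) is covered by the closures of \(2^g\)
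\(y\)-boxes, which depend only on the first \(k_n\) terms of \(\omega\).
\item Every \(y\)-box \(B\) satisfies \(\nu_\omega(B)\leq C2^{-g}\).
\end{enumerate}
\end{proposition}

\begin{proof}
Fixing \(d_i^{(\ell)}\) for all pairs with \(\ell\leq k_i\) confines a
point to a closed axis-parallel box with sides \(r_{k_1},\dots,r_{k_n}\).
For each \(\ell\), the indices \(i\) with \(k_i\geq\ell\) form a final
segment of \(\{1,\dots,n\}\). By Lemma~\ref{lem:digits}(i), the number of
choices is
\(\prod_\ell\prod_{i:k_i\geq\ell}2^{e_i^{(\ell)}}=2^g\).
This proves (i).

For (ii), fix \(1\leq j<n\) and a level-\(k\) cube \(I\). For
\(\ell\geq k\), let \(I_\ell\) be the union of the level-\(\ell\) cubes
in \(I\), and put
\[
 \theta_\ell=r_\ell^{-j}\sup_V\HH^j(V\cap I_\ell),
\]
where \(V\) ranges over all \(j\)-planes. Thus \(\theta_k\leq C\). By
Fubini's theorem, the part of \(I_\ell\) within distance \(2nr_\ell\) of
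\(V\) has volume at most \(Cr_\ell^n\theta_\ell\). Hence
\begin{equation}\label{eq:near}
 \#\{\text{level-\(\ell\) cubes }J\subseteq I:\dist(J,V)\leq nr_\ell\}
 \leq C\theta_\ell.
\end{equation}
Write \(e=e^{(\ell+1)}\). Lemma~\ref{lem:digits}(ii), rescaled to a
level-\(\ell\) cube \(J\subseteq I\), reads
\[
 r_{\ell+1}^{-j}\HH^j(V\cap J\cap I_{\ell+1})
 \leq2^{e_1+\dots+e_j}
 \bigl(r_\ell^{-j}\HH^j(V\cap J)+C(\ell+1)^{-2}\bigr).
\]
Summing over the cubes \(J\) that meet \(V\) and using \eqref{eq:near},
we get
\[
 \theta_{\ell+1}\leq2^{e_1+\dots+e_j}\bigl(1+C(\ell+1)^{-2}\bigr)\theta_\ell.
\]
The product of the factors \(1+C(\ell+1)^{-2}\) converges, so
\begin{equation}\label{eq:theta}
 \theta_\ell\leq C\,2^{\sum_{i\leq j}(g_i(\ell)-g_i(k))}
 \qquad(\ell\geq k).
\end{equation}

Now let \(q_j\) count the level-\(k_j\) cubes whose closures meet \(B\).
The diameter of \(B\) is at most \(nr_{k_1}\), so \(q_1\leq C\). For
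\(1\leq j<n\), the box \(B\) lies within distance \(nr_{k_{j+1}}\) of the
\(j\)-plane through its centre parallel to its \(j\) longest edges. Apply
\eqref{eq:near} and \eqref{eq:theta} with \(k=k_j\) and \(\ell=k_{j+1}\)
to obtain
\[
 q_{j+1}\leq Cq_j\,2^{\sum_{i\leq j}(g_i(k_{j+1})-g_i(k_j))}.
\]
The exponents telescope, giving
\(q_n\leq C2^{\sum_i(g_i(k_n)-g_i(k_i))}\). Therefore
\(\nu_\omega(B)\leq q_n2^{-\sum_ig_i(k_n)}\leq C2^{-g}\).
\end{proof}

\subsection{Unions of Cantor sets}

Let \(\mathcal S\) be the class of functions
\(f(x)=f_1(x_1)+\dots+f_n(x_n)\) on \(\Kc_n\), where each \(f_i\) is
non-decreasing and \(1\)-Lipschitz on \([0,\infty)\), with \(f_i(0)=0\).
Assign to \(f\) the code \(\omega(f)\) given by
\begin{equation}\label{eq:code}
 e_i^{(k)}=\min\bigl\{k,\,
   \bigl\lceil f_i(t_k)-f_i(t_{k-1})+\sqrt k\,\bigr\rceil\bigr\}.
\end{equation}
For a non-empty family \(\mathcal F\subseteq\mathcal S\), define the
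compact set
\[
 E(\mathcal F)=\cl\bigcup_{f\in\mathcal F}E_{\omega(f)}\subseteq[0,1]^n.
\]
There are few codes of each finite length, so even an uncountable union
costs only a lower-order term.

\begin{theorem}\label{thm:covering}
For every non-empty \(\mathcal F\subseteq\mathcal S\),
\[
 \Bigl|L_{E(\mathcal F)}(x)-\sup_{f\in\mathcal F}f(x)\Bigr|
 \leq C(1+x_n)^{3/4}\qquad(x\in\Kc_n).
\]
\end{theorem}

\begin{proof}
Let \(k_i\geq0\) be the least integer with \(t_{k_i}\geq x_i\), and put
\(y_i=t_{k_i}\). Then
\begin{equation}\label{eq:round}
 0\leq y_i-x_i\leq k_i\leq1+\sqrt{2x_n}.
\end{equation}
By \eqref{eq:lipschitz} and the Lipschitz property of each \(f\), it is
enough to compare the two quantities at \(y\). Since
\(0\leq f_i(t_k)-f_i(t_{k-1})\leq k\), the code \eqref{eq:code} satisfies
\[
 0\leq g_i(k)-f_i(t_k)\leq2k^{3/2}.
\]
Proposition~\ref{prop:cantor}(ii) now gives
\(L_{E(\mathcal F)}(y)\geq f(y)-C\) for each \(f\in\mathcal F\).

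There are at most \((k_n!)^n\) possibilities for the first \(k_n\) terms
of a code. The closed boxes of Proposition~\ref{prop:cantor}(i), taken
over \(f\in\mathcal F\), thus form a finite family, which covers
\(E(\mathcal F)\). By \eqref{eq:subdivide},
\[
 L_{E(\mathcal F)}(y)\leq\sup_{f\in\mathcal F}f(y)
    +2nk_n^{3/2}+n\log_2(k_n!)+n.
\]
The result follows from \eqref{eq:round}.
\end{proof}

For non-empty \(A\subseteq[0,1]^n\), let \(E(A)\) be the set obtained
from the linear functions \(x\mapsto p\cdot x\), \(p\in A\). It increases
with \(A\), and
\begin{equation}\label{eq:EA}
 |L_{E(A)}(x)-h_A(x)|\leq C(1+x_n)^{3/4}.
\end{equation}
Its Hausdorff print can be computed exactly.

\begin{proposition}\label{prop:hausdorff}
If \(A\subseteq[0,1]^n\) is non-empty and compact, then
\(\PH(E(A))=\dn A\).
\end{proposition}

\begin{proof}
Let \(p\in A\), and let \(\omega\) be its code. Take a box \(B\) with
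side lengths \(2^{-x_i}\), where \(x\in\Kc_n\), and define \(k_i\) and
\(y_i\) as in \eqref{eq:round}. By \eqref{eq:subdivide} and
Proposition~\ref{prop:cantor}(ii),
\[
 \nu_\omega(B)\leq C\prod_i2^{y_i-x_i-g_i(k_i)}.
\]
If \(p_i=1\), then \(g_i(k_i)=y_i\), and the \(i\)th exponent is
\(-x_i\). If \(p_i<1\), then \(e_i^{(k)}\geq p_ik+1\) for all large
\(k\). In that case \(g_i(k)\geq p_it_k+k-C_p\) for all \(k\), and the
\(i\)th exponent is at most \(C_p-p_ix_i\) by \eqref{eq:round}. Thus
\[
 \nu_\omega(B)\leq C_p\prod_il_i(B)^{p_i}.
\]
Summing over a cover gives \(\mu^p(E(A))>0\). Hence
\(\dn A\subseteq\PH(E(A))\).

Conversely, let \(\alpha\geq0\) lie outside \(\dn A\). For each
\(p\in A\), Lemma~\ref{lem:separation} applied to \(\{p\}\) gives
\(a\in\Ko_n\) with \(\alpha\cdot a>p\cdot a\). This inequality persists
on a closed ball about \(p\). By compactness, \(A\) is a finite union of
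non-empty compact sets \(A_s\), each with a vector \(a^{(s)}\in\Ko_n\)
such that \(\alpha\cdot a^{(s)}>h_{A_s}(a^{(s)})\). By \eqref{eq:EA},
\(\alpha\notin\PL(E(A_s))\), and so \(\mu^\alpha(E(A_s))=0\). Since
\(E(A)=\bigcup_sE(A_s)\), we conclude that \(\mu^\alpha(E(A))=0\).
\end{proof}

\section{Classification of lower profiles and prints}

This section proves the main theorem and then turns to the boundary of
the lower print.

\subsection{The lower profile, the closed lower print and the Hausdorff print}

The sets \(E(A)\) have convex profiles. We reach a general admissible
function by writing it as a minimum of convex ones.

\begin{lemma}\label{lem:minimax}
Let \(\rho\) be admissible and \(b\in\Kc_n\), and put
\(\Lambda_b=\{p\in[0,1]^n:p\cdot b\leq\rho(b)\}\). Then
\(h_{\Lambda_b}\geq\rho\) on \(\Kc_n\), with equality at \(b\).
\end{lemma}

\begin{proof}
The polytope \(\Lambda_b\) contains \(0\). Linear programming duality and
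\eqref{eq:admissible} give
\begin{align*}
 h_{\Lambda_b}(a)
 &=\min_{\lambda\geq0}\max_{p\in[0,1]^n}
     \bigl(p\cdot a+\lambda(\rho(b)-p\cdot b)\bigr)\\
 &=\min_{\lambda\geq0}\Bigl(\rho(\lambda b)+\sum_i(a_i-\lambda b_i)_+\Bigr)
 \geq\rho(a).
\end{align*}
The inequality \(h_{\Lambda_b}(b)\leq\rho(b)\) holds by definition.
\end{proof}

\begin{theorem}\label{thm:main}
Let \(n\geq1\), \(\rho:\Kc_n\to\R\) and \(K,H\subseteq[0,\infty)^n\). The
following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a non-empty compact set \(F\subset\R^n\) with
\[
 \rl_F=\rho,\qquad\cl\PL(F)=K,\qquad\PH(F)=H.
\]
\item The function \(\rho\) is admissible, \(K=\dn A_\rho\), and
\(H=\dn A\) for some non-empty \(\sigma\)-compact set
\(A\subseteq A_\rho\).
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(F\) be non-empty and bounded, and put \(\rho=\rl_F\). This function
is admissible by \eqref{eq:lipschitz}. Proposition~\ref{prop:necessary}
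and \eqref{eq:liu} give
\[
 \PL(F)=\dn\bigl(\PL(F)\cap[0,1]^n\bigr)
 \subseteq\dn A_\rho\subseteq\cl\PL(F).
\]
Since \(\dn A_\rho\) is compact,
\begin{equation}\label{eq:sharp-closure}
 \cl\PL(F)=\dn A_\rho.
\end{equation}
If \(F\) is compact, we apply Proposition~\ref{prop:necessary} to
\(\PH(F)\) and note that \(\PH(F)\cap[0,1]^n\subseteq A_\rho\). Thus (i)
implies (ii).

Assume (ii), and write \(A=\bigcup_{m\geq1}A_m\) with each \(A_m\)
non-empty and compact. Fix a countable dense subset \(\mathcal D\) of
\(\{b\in\Ko_n:b_n=1\}\), and a sequence \((b^{(m)})_{m\geq1}\) in
\(\mathcal D\) that takes every value infinitely often. Put
\[
 T_m=2^{4^m}\quad(m\geq0),\qquad
 E_m=E(\Lambda_{b^{(m)}})\quad(m\geq1),
\]
so that \(T_m=T_{m-1}^4\). Form \(G_m\subseteq E_m\) by choosing one
point of \(E_m\) in each half-open dyadic cube of side \(2^{-T_m^2}\)
that meets it. Then \(\#G_m\leq(2^{T_m^2}+1)^n\). Every point of \(E_m\)
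is within distance \(\sqrt n\,2^{-T_m^2}\) of \(G_m\). Enlarging and
subdividing the boxes of a cover therefore gives
\begin{equation}\label{eq:finite}
 L_{G_m}(x)\geq L_{E_m}(x)-C\qquad(x_n\leq T_m^2).
\end{equation}
Define the compact set
\[
 F=\{0\}\cup\bigcup_{m\geq1}2^{-T_{m-1}}\bigl(G_m\cup E(A_m)\bigr).
\]
The sets \(G_m\) are finite, so Proposition~\ref{prop:hausdorff} gives
\(\PH(F)=\bigcup_m\dn A_m=H\). By \eqref{eq:sharp-closure}, it remains
only to prove that \(\rl_F=\rho\).

For the lower bound, let \(a\in\Kc_n\) with \(a_n=1\). Given large \(t\),
choose \(m\) with \(T_{m-1}^2\leq t\leq T_m^2\). By \eqref{eq:scaling},
\eqref{eq:finite}, \eqref{eq:EA} and Lemma~\ref{lem:minimax},
\[
 L_F(ta)\geq L_{G_m}(ta)-nT_{m-1}-n
 \geq L_{E_m}(ta)-C\sqrt t
 \geq t\rho(a)-Ct^{3/4}.
\]
Hence \(\rl_F\geq\rho\).

For the upper bound, put \(x=T_mb^{(m)}\), and cover \(F\) in three
parts. The origin and the pieces of index greater than \(m\) lie in
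\([0,2^{-T_m}]^n\), which is covered by \(2^n\) \(x\)-boxes. The sets
\(G_s\) with \(s<m\) have at most \(m(2^{\sqrt{T_m}}+1)^n\) points in
total. The remaining pieces are contractions of \(G_m\) and of
\(E(A_1),\dots,E(A_m)\). All these sets lie in \(E_m\), because
\(A\subseteq A_\rho\subseteq\Lambda_{b^{(m)}}\). By \eqref{eq:scaling},
\[
 2^{L_F(x)}\leq2^n+m\bigl(2^{\sqrt{T_m}}+1\bigr)^n+(m+1)2^{L_{E_m}(x)}.
\]
Using \eqref{eq:EA} and the equality in Lemma~\ref{lem:minimax}, we
obtain
\[
 L_F(T_mb^{(m)})\leq T_m\rho(b^{(m)})+CT_m^{3/4}.
\]
Thus \(\rl_F\leq\rho\) on \(\mathcal D\). Continuity and homogeneity
extend this inequality to \(\Kc_n\).
\end{proof}

Each of the three invariants can now be classified separately.

\begin{corollary}
Let \(F\) range over the non-empty compact subsets of \(\R^n\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functions \(\rl_F\) are exactly the admissible functions.
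\item The sets \(\PH(F)\) are exactly the sets \(\dn A\) with
\(A\subseteq[0,1]^n\) non-empty and \(\sigma\)-compact.
\item The sets \(\cl\PL(F)\) are exactly the sets \(\dn A\) with
\(A\subseteq[0,1]^n\) non-empty, compact and convex.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity is contained in Theorem~\ref{thm:main}. For sufficiency in (i),
take \(A=\{0\}\). In (ii), take \(\rho(a)=a_1+\dots+a_n\). In (iii), take
the admissible function \(\rho=h_A\), for which
\(A\subseteq A_\rho\subseteq\dn A\) by Lemma~\ref{lem:separation}.
\end{proof}

\subsection{Boundary points of the lower print}

The following criterion allows us to exclude prescribed boundary points.

\begin{lemma}\label{lem:exhaustion}
Let \(A_1\subseteq A_2\subseteq\dots\) be non-empty compact convex
subsets of \([0,1]^n\) with union \(A\). Suppose that there are compact
sets \(W_j\subseteq[0,\infty)^n\setminus\dn A_j\) such that each point of
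\([0,\infty)^n\setminus\dn A\) lies in infinitely many \(W_j\). Then some
compact set \(F\) satisfies \(\PH(F)=\PL(F)=\dn A\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:separation} and compactness, there are
\(\varepsilon_j>0\) and a finite set
\(\mathcal D_j\subseteq\{a\in\Ko_n:a_n=1\}\) such that each
\(\alpha\in W_j\) satisfies
\(\alpha\cdot a\geq h_{A_j}(a)+\varepsilon_j\) for some
\(a\in\mathcal D_j\). For a sequence \(0=T_1<T_2<\dots\) tending to
infinity, put
\[
 F=\{0\}\cup\bigcup_{j\geq1}2^{-T_j}E(A_j).
\]
Proposition~\ref{prop:hausdorff} gives \(\dn A=\PH(F)\subseteq\PL(F)\).

Let \(\alpha\in W_j\), choose \(a\in\mathcal D_j\) as above, and put
\(x=T_{j+1}a\). The origin and the pieces of index greater than \(j\) are
covered by \(2^n\) \(x\)-boxes. The other pieces are contractions of
subsets of \(E(A_j)\). By \eqref{eq:scaling} and \eqref{eq:EA},
\[
 L_F(x)-\alpha\cdot x
 \leq-\varepsilon_jT_{j+1}+C(1+T_{j+1})^{3/4}+\log_2(j+2^n).
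\]
Choose each \(T_{j+1}\) so large that the right-hand side is at most
\(-j\), and that \(T_{j+1}a_1\geq j\) for all \(a\in\mathcal D_j\). Then
a point that lies in infinitely many \(W_j\) is not in \(\PL(F)\).
\end{proof}

\begin{theorem}\label{thm:exact}
The lower print of a non-empty bounded subset of \(\R^n\) has the form
\(\dn A\), with \(A\subseteq[0,1]^n\) non-empty, convex and
\(\sigma\)-compact. Conversely, let \(A\) be such a set, and suppose that
\(n\leq2\) or that \(\dn A\) is a \(G_\delta\) set. Then there is a
compact set \(F\subset\R^n\) with
\[
 \PH(F)=\PL(F)=\dn A.
\]
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:necessary} and the
convexity of the lower print. For the converse, write \(A\) as an
increasing union of non-empty compact sets \(R_i\), \(i\geq1\). If
\(\dn A\) is \(G_\delta\), its complement in \([0,\infty)^n\) is an
increasing union of compact sets \(W_j\), and
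Lemma~\ref{lem:exhaustion} applies to the convex hulls \(A_j=\co R_j\).
This includes the case \(n=1\).

Let \(n=2\). The convex set \(A+\mathcal T\) has closure
\(\widehat K=\cl A+\mathcal T\), and so contains the interior of
\(\widehat K\). Let \(X\) be the set of extreme points of \(\widehat K\).
If \(q\in\cl A\) and \(v\in\mathcal T\), then \(q+v\) is the midpoint of
the points \(q\) and \(q+2v\) of \(\widehat K\), so it can be extreme
only if \(v=0\). Consequently,
\begin{equation}\label{eq:extreme}
 X\cap(\co Z+\mathcal T)\subseteq Z\qquad(Z\subseteq\cl A).
\end{equation}
In particular, \(X\subseteq\cl A\). Since \(\widehat K\) is a planar
convex set with interior, \(\partial\widehat K\setminus X\) is a
countable union of open segments and half-lines, each relatively open in
\(\partial\widehat K\). Hence \(X\) is compact. On each of these segments
and half-lines, the complement of \(A+\mathcal T\) consists of at most
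two intervals. It follows that
\([0,\infty)^2\setminus(\dn A\cup X)\) is an increasing union of compact
sets \(W_j'\).

To treat the extreme points, put \(R_0=\varnothing\), with
\(\dist(p,\varnothing)=\infty\), and define
\[
 Z_{j,i}=\{p\in R_i:\dist(p,R_{i-1})\geq1/j\},\qquad
 Z_j=\bigcup_{i=1}^jZ_{j,i}.
\]
The compact sets \(Z_j\) increase to \(A\). For fixed \(j\), the sets
\(Z_{j,i}\) are at mutual distance at least \(1/j\). We claim that
\begin{equation}\label{eq:gaps}
 \alpha\notin A\quad\Longrightarrow\quad
 \dist(\alpha,Z_j)\geq\frac1{4j}\ \text{ for infinitely many }j.
\end{equation}
Suppose instead that, for all large \(j\), there is \(i(j)\) with
\(\dist(\alpha,Z_{j,i(j)})<1/(4j)\). Since
\(Z_{j,i}\subseteq Z_{j+1,i}\), the sets \(Z_{j+1,i(j)}\) and
\(Z_{j+1,i(j+1)}\) are at distance less than \(1/(2j)\leq1/(j+1)\). Thus
\(i(j)\) is eventually equal to a constant \(i\), and
\(\alpha\in R_i\subseteq A\). This proves \eqref{eq:gaps}.

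Now take
\[
 A_j=\co Z_j,\qquad
 W_j=W_j'\cup\{\alpha\in X:\dist(\alpha,Z_j)\geq1/(4j)\}.
\]
By \eqref{eq:extreme}, \(W_j\) is disjoint from \(\dn A_j\). By
\eqref{eq:gaps}, each point of \([0,\infty)^2\setminus\dn A\) lies in
infinitely many \(W_j\). Lemma~\ref{lem:exhaustion} completes the proof.
\end{proof}

\section{Upper prints and upper profiles}

We extend the closure formula to the upper print, and then compare upper
and lower profiles in the plane.

\subsection{Closure of the upper print}

For non-empty bounded \(F\subset\R^n\), let \(d(F)\in\{0,\dots,n\}\) be
the least \(d\) such that finitely many \(d\)-planes cover \(F\). Put
\begin{align*}
 O_F&=\{\alpha\geq0:\alpha\cdot a<\ru_F(a)\text{ for some }a\in\Ko_n\},\\
 \Pi_F&=\{\alpha\geq0:\alpha_i=0\text{ for all }i\geq d(F)\}.
\end{align*}
The next proof uses the truncation of scales from
\cite[Theorem~3.3]{Liu}. For the upper print, monotonicity works in the
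wrong direction, and \(d(F)\) decides when truncation is allowed.

\begin{theorem}\label{thm:upper-closure}
For every non-empty bounded \(F\subset\R^n\) and \(0<\theta<1\),
\[
 \theta\PU(F)\subseteq O_F\cup\Pi_F\subseteq\PU(F).
\]
In particular, \(\cl\PU(F)=(\cl O_F)\cup\Pi_F\).
\end{theorem}

\begin{proof}
The definitions give \(O_F\subseteq\PU(F)\) and
\(0\in\Pi_F\cap\PU(F)\). Let \(\alpha\geq0\) be non-zero, and let \(m\)
be the largest index with \(\alpha_m>0\).

Suppose first that \(m<d(F)\), so that \(\alpha\) and \(\theta\alpha\)
lie in \(\Pi_F\). Fix \(t>0\), and let \(x(s)=(t,\dots,t,s,\dots,s)\),
where \(t\) occurs \(m\) times and \(s\geq t\). We claim that
\(L_F(x(s))\) is unbounded. Otherwise there is \(q\) such that, for each
\(s\), the set \(F\) lies within distance \(n2^{-s}\) of a union of \(q\)
\(m\)-planes, all meeting a fixed ball. Along a sequence \(s\to\infty\)
these planes converge, and their limits cover \(F\). This contradicts
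\(m<d(F)\). Since \(\alpha\cdot x(s)\) does not depend on \(s\), and
\(t\) is arbitrary, \(\alpha\in\PU(F)\).

It remains to show that \(\theta\alpha\in O_F\) when \(m\geq d(F)\) and
\(\alpha\in\PU(F)\). For \(x\in\Ko_n\), put
\(\tilde x_i=\min\{x_i,x_m\}\). An \(\tilde x\)-box \(B\) lies in an
ellipsoid with semi-axes \(\sqrt n\,2^{-\tilde x_i}\). Orthogonal
projection does not increase singular values. Hence, for any \(m\)-plane
\(V\), the set \(B\cap V\) lies in an ellipsoid in \(V\) whose ordered
semi-axes are at most \(\sqrt n\,2^{-x_i}\), \(1\leq i\leq m\). It is
therefore covered by \(C\) \(x\)-boxes. Finitely many \(m\)-planes cover
\(F\), so
\[
 L_F(x)\leq L_F(\tilde x)+C_F,\qquad
 \alpha\cdot x=\alpha\cdot\tilde x.
\]
Choose \(x^{(j)}\) with \(x_1^{(j)}\to\infty\) and
\(L_F(x^{(j)})-\alpha\cdot x^{(j)}\) bounded below. Put
\(s_j=x_m^{(j)}\). Along a subsequence, \(\tilde x^{(j)}/s_j\) converges
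to some \(b\in\Kc_n\) with \(b_m=1\). By \eqref{eq:lipschitz},
\[
 L_F(s_jb)\geq L_F(\tilde x^{(j)})-o(s_j)\geq s_j\,\alpha\cdot b-o(s_j).
\]
Since \(\alpha\cdot b\geq\alpha_m>0\), we get
\(\ru_F(b)\geq\alpha\cdot b>\theta\alpha\cdot b\). By continuity,
\(\ru_F(a)>\theta\alpha\cdot a\) for some \(a\in\Ko_n\) near \(b\).
The closure formula follows on letting \(\theta\uparrow1\).
\end{proof}

The term \(\Pi_F\) cannot be dropped. A point in the plane and the set
\(\{0\}\cup\{(2^{-k},4^{-k}):k\geq1\}\) both have upper box dimension
zero, and hence upper profile zero. The second set is not covered by
finitely many lines. Their upper prints are therefore \(\{0\}\) and
\([0,\infty)\times\{0\}\), respectively.

\subsection{Upper profiles of planar sets}

In the plane, upper profiles obey exactly one more condition than lower
profiles.

\begin{theorem}\label{thm:upper-profiles}
A function \(\rho:\Kc_2\to\R\) is the upper profile of a non-empty
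bounded subset of \(\R^2\) if and only if it is admissible and
\begin{equation}\label{eq:planar}
 \rho(a_1,a_2)\leq\rho(a_1,a_1)+\rho(0,a_2)\qquad(a\in\Kc_2).
\end{equation}
In this case there is a compact set \(F\) with \(\rl_F=\ru_F=\rho\).
\end{theorem}

\begin{proof}
The intersection of an \((x_1,x_1)\)-box and a \((0,x_2)\)-box has
diameter at most \(\sqrt2\,2^{-x_1}\) and lies in a strip of width
\(2^{-x_2}\). Hence
\[
 L_F(x)\leq L_F(x_1,x_1)+L_F(0,x_2)+C,
\]
and every upper profile satisfies \eqref{eq:planar}.

Conversely, let \(\rho\) be admissible and satisfy \eqref{eq:planar}. By
Theorem~\ref{thm:covering}, it suffices to find, for each \(b\in\Kc_2\),
a function \(f\in\mathcal S\) with \(f\leq\rho\) and \(f(b)=\rho(b)\).
Put \(v=\rho(0,b_2)\) and \(u=\rho(b)-v\). Admissibility gives
\(0\leq u\leq b_1\) and \(0\leq v\leq b_2\). Writing
\(z_i=(b_i-x_i)_+\), define
\[
 f(x)=(u-z_1)_++(v-z_2)_+.
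\]
Then \(f\in\mathcal S\) and \(f(b)=\rho(b)\). The value \(f(x)\) is the
largest of
\[
 0,\qquad v-z_2,\qquad\rho(b)-z_1-z_2,\qquad u-z_1.
\]
The first three are at most \(\rho(x)\) by \eqref{eq:admissible}. For the
fourth, put \(s=\min\{x_1,b_1\}\). Then \eqref{eq:admissible} and
\eqref{eq:planar} give
\[
 u+v=\rho(b)\leq\rho(s,b_2)+z_1\leq\rho(s,s)+v+z_1\leq\rho(x)+v+z_1.
 \qedhere
\]
\end{proof}

Liu showed that the lower profile is the support function of the closed
lower print precisely when it is subadditive
\cite[Corollary~3.5]{Liu}. Subadditivity can fail even when the lower and
upper profiles agree.

\begin{example}
The function \(\rho(a)=\min\{a_2,\,a_1+a_2/2\}\) is admissible and
satisfies \eqref{eq:planar}, so \(\rl_F=\ru_F=\rho\) for some compact
\(F\subset\R^2\). However,
\(\rho(1,2)=2>\tfrac32=\rho(1,1)+\rho(0,1)\). By \eqref{eq:liu},
\[
 \cl\PL(F)=\{\alpha\geq0:\alpha_1+\alpha_2\leq1,\ \alpha_2\leq\tfrac12\}.
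\]
The set \(E(\{(\tfrac12,\tfrac12)\})\) has the same closed lower print,
but its profile is \((a_1+a_2)/2\).

The admissible function \(\min\{a_1,a_2/2\}\) violates \eqref{eq:planar}
at \((1,2)\). It is thus the lower profile of a compact planar set, but
it is not the upper profile of any planar set.
\end{example}

\end{document}
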